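\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Jo}{\overset{\circ}{J}{}^1_2}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of weak-$*$ stability for the Navier-Stokes system
with large $L^{3,\infty}$ initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barker and Seregin proved that global weak $L^{3,\infty}$-solutions of the
Navier-Stokes equations are stable under weak-$*$ convergence of the initial
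data. We give a short proof of their theorem. The main observation is that the
critical term in the energy inequality, which appears to be quadratic in the
energy norm, is subquadratic on solutions. The key a priori bound therefore
follows from the energy inequality in the definition, with no auxiliary
unknown, no second energy inequality and no Gronwall argument.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \dv v=0,\qquad
v(\cdot,0)=u_0
\end{equation}
in $Q_\infty$, where $Q_T=\R\times]0,T[$. The initial velocity is a divergence
free field of arbitrary size in the Lorentz space $L^{3,\infty}$, whose
quasinorm is
$$\|g\|_{L^{3,\infty}}=\sup_{\alpha>0}\alpha\, d_g(\alpha)^{\frac13},\qquad
d_g(\alpha)=|\{x\in\R:|g(x)|>\alpha\}|.$$
This space is scale invariant and contains fields homogeneous of degree $-1$.
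It is the dual of $L^{\frac32,1}$, which contains the Schwartz class and has
$C_0^\infty(\R)$ as a dense subspace.

Such data may have infinite energy, so Leray's theory \cite{Leray34} does not
cover them. Global weak solutions of infinite energy were constructed by
Calder\'on \cite{Cal} and by Lemari\'e-Rieusset \cite{LR}. For data in $L_3$,
Seregin and \v Sver\'ak \cite{SS} sought the solution as the heat flow of $u_0$
plus a correction of finite energy. Barker and Seregin \cite{BS} carried this
over to $L^{3,\infty}$, see also their paper \cite{BSS} with \v Sver\'ak.

Some notation is needed to state their result. Spaces written without a domain
are spaces on $\R$, and $(f,g)$ is the integral over $\R$ of the scalar product
of $f$ and $g$. Convolution with the heat kernel $\Gamma(\cdot,t)$ is denoted by
$S(t)$, and $V(\cdot,t)=S(t)u_0$. The spaces $J$ and $\Jo$ are obtained by
completing the smooth compactly supported divergence free fields in the norms
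$\|w\|_{L_2}$ and $\|\nabla w\|_{L_2}$. We write $(a\otimes b)_{ij}=a_ib_j$,
$(\nabla u)_{ij}=\partial_ju_i$, $(\dv F)_i=\partial_jF_{ij}$ and
$$|u|_{2,Q_T}^2=\sup_{0\le t\le T}\|u(\cdot,t)\|_{L_2}^2
+\|\nabla u\|^2_{L_2(Q_T)}.$$
The letter $c$ stands for universal constants.

\begin{definition}[\cite{BS}]\label{def}
A field $v=V+u$ is a global weak $L^{3,\infty}$-solution with initial data
$u_0$ if the following holds for every finite $T>0$.
\begin{itemize}
\item[(a)] $u\in L_\infty(0,T;J)\cap L_2(0,T;\Jo)$, and $t\mapsto u(\cdot,t)$
is weakly continuous from $[0,T]$ to $L_2$.
\item[(b)] For some $q\in L_{\frac32,{\rm loc}}(Q_T)$, in the sense of
distributions in $Q_T$,
\begin{equation}\label{eq}
\partial_tu+v\cdot\nabla v-\Delta u=-\nabla q,\qquad \dv u=0.
\end{equation}
\item[(c)] For a.a. $t\in]0,T[$ and all $0\le\phi\in C_0^\infty(Q_T)$,
\begin{multline}\label{LEI}
\int_{\R}\phi|v|^2(x,t)\,dx+2\int_{Q_t}\phi|\nabla v|^2\,dxds\\
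\le\int_{Q_t}\big[|v|^2(\partial_t\phi+\Delta\phi)
+(|v|^2+2q)\,v\cdot\nabla\phi\big]\,dxds.
\end{multline}
\item[(d)] For all $t\in[0,T]$,
\begin{equation}\label{GEI}
\|u(\cdot,t)\|_{L_2}^2+2\int_{Q_t}|\nabla u|^2\,dxds
\le2\int_{Q_t}V\otimes v:\nabla u\,dxds.
\end{equation}
\end{itemize}
\end{definition}

We shall prove the main theorem of \cite{BS}, together with its corollary.

\begin{theorem}\label{main}
Suppose that $u_0^{(k)}\ws u_0$ in $L^{3,\infty}$ and that, for each $k$,
$v^{(k)}$ is a global weak $L^{3,\infty}$-solution with initial data
$u_0^{(k)}$. Then a subsequence of $v^{(k)}$ converges in the sense of
distributions to a global weak $L^{3,\infty}$-solution with initial data $u_0$.
\end{theorem}

\begin{cor}\label{exist}
Every divergence free $u_0\in L^{3,\infty}$ is the initial data of a global
weak $L^{3,\infty}$-solution.
\end{cor}

The difficulty of the theorem lies in the a priori bound
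\begin{equation}\label{goal}
|u|_{2,Q_T}\le C(\|u_0\|_{L^{3,\infty}})\,T^{\frac14}.
\end{equation}
The direct estimate of the right hand side of (\ref{GEI}) contains the term
$c\|u_0\|_{L^{3,\infty}}\|\nabla u\|_{L_2(Q_t)}^2$, which can be absorbed only
for small data. For this reason the proof in \cite{BS} changes the unknown.
Following \cite{Cal}, $u_0$ is split into two solenoidal parts, and the heat
flow of the square integrable part is added to $u$. A local energy inequality
is derived for the new unknown. It is made global by means of a three-term
decomposition of the pressure, which rests on coercive estimates for the Stokes
system. A Gronwall lemma with a singular weight then gives (\ref{goal}). The
later proofs known to us also split the solution in this way, see \cite{BSS},
Albritton and Barker \cite{AB} for Besov data, and Bradshaw and Hudson
\cite{BH} for data in $L^{p,\infty}$. The last of these works with $L_2+L_4$ and
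already has a constant that is polynomial in the norm of the data.

Here we show that (\ref{GEI}) suffices as it stands. Freeze $v\cdot\nabla u$
and view the right hand side of (\ref{GEI}) as a linear functional of $u_0$,
which enters through the remaining factor $V$. On $L_5$, the norm of this
functional is at most quadratic in $|u|_{2,Q_T}$, by H\"older's inequality. On
$L_2$ it is at most \emph{linear}, because the equation expresses
$v\cdot\nabla u$, up to a gradient, by terms of degree at most one in $u$. On
the intermediate space $L^{3,\infty}$ it is therefore subquadratic, and
(\ref{goal}) follows. This is Proposition \ref{apriori}. It does not use the
local energy inequality. In the rest of the proof $v$ and $q$ are handled
whole, in the classical spaces $L_{\frac{10}3}$ and $L_{\frac53}$, so no
regularity theory for the Stokes system is required.

Several ingredients are borrowed. The interpolation is performed with the usual
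truncation at a level $N$, which also underlies the splitting in
\cite{Cal,BS}. Testing the equation with a smoother flow is familiar from
proofs of weak-strong uniqueness, and a localised form of it occurs in
\cite{BS}. Using the equation to show that a quadratic term is of lower order
is in the spirit of Leray's contradiction argument for steady flows
\cite{Leray33}, which Korobkov and Tsai \cite{KT} applied to self-similar
solutions. Lemmas \ref{pressure} and \ref{locglob} are known in substance, see
\cite{LR} for the first and \cite{BS,AB} for the second, and the compactness
argument is classical. All three are proved below.

\section{Preliminaries}

Throughout, $M\ge1$ is a number such that $\|u_0\|_{L^{3,\infty}}\le M$. For
$N>0$, put $g_-=u_0\chi_{\{|u_0|\le N\}}$ and $g_+=u_0-g_-$. Since
$d_{u_0}(\alpha)\le M^3\alpha^{-3}$,
\begin{equation}\label{trunc}
\begin{aligned}
\|g_-\|_{L_5}^5&\le5\int_0^N\alpha^4d_{u_0}(\alpha)\,d\alpha\le3M^3N^2,\\
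\|g_+\|_{L_2}^2&=N^2d_{u_0}(N)+2\int_N^\infty\alpha\, d_{u_0}(\alpha)\,d\alpha
\le3M^3N^{-1}.
\end{aligned}
\end{equation}

We use the following classical inequalities. Young's inequality in Lorentz
spaces \cite{ON} gives, for $3<r\le\infty$,
\begin{equation}\label{heat}
\begin{gathered}
\|V(\cdot,t)\|_{L^{3,\infty}}\le cM,\\
\|V(\cdot,t)\|_{L_r}+t^{\frac12}\|\nabla V(\cdot,t)\|_{L_r}
\le C(r)Mt^{\frac3{2r}-\frac12}.
\end{gathered}
\end{equation}
H\"older's inequality in Lorentz spaces and the Sobolev embedding into
$L^{6,2}$, see \cite{ON,Pee}, give
$\|fw\|_{L_2}\le c\|f\|_{L^{3,\infty}}\|\nabla w\|_{L_2}$ for $w\in H^1$. The
multiplicative inequality gives $\|u\|_{L_{10/3}(Q_T)}\le c|u|_{2,Q_T}$. We
combine these with (\ref{heat}) for $r=\frac{10}3$ and $r=4$. If $u$ satisfies
(a) and
$$X:=|u|_{2,Q_T}+MT^{\frac14},$$
the result is
\begin{equation}\label{basic}
\|v\|_{L_{\frac{10}3}(Q_T)}\le cX,\qquad \|V\otimes v\|_{L_2(Q_T)}\le cMX.
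\end{equation}
In particular, $V\otimes v:\nabla u\in L_1(Q_T)$.

The Riesz transforms $R_j$ are bounded on $L_r$ for $1<r<\infty$, see
\cite{St}, and hence on $L^{3,\infty}$. The same is then true of the Leray
projector $(\PP f)_i=f_i+R_iR_jf_j$.

We also need Liouville's theorem in the following form: a harmonic distribution
on $\R$ vanishes if it is a finite sum of derivatives, of order zero or higher,
of functions from spaces $L_r$ with $1\le r<\infty$. Indeed, it equals its
convolution with a radial mollifier, so it is a finite sum of $L_r$ functions,
and its means over large balls tend to zero. For example,
$u_0-\PP u_0\in L_2+L_5$ and $\Delta(u_0-\PP u_0)=\nabla\dv u_0=0$, so that
$\PP u_0=u_0$.

\begin{lemma}\label{pressure}
Assume (a) and (b). Replacing $q$ by $R_iR_j(v_iv_j)$ changes neither
(\ref{eq}) nor (\ref{LEI}). With this choice,
\begin{equation}\label{qdt}
\|q\|_{L_{\frac53}(Q_T)}+\|\partial_tu\|_{L_{\frac53}(0,T;H^{-2})}
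\le C(T)(X+X^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=R_iR_j(v_iv_j)$. Then $\|p\|_{L_{5/3}(Q_T)}\le cX^2$ by (\ref{basic}),
and
\begin{equation}\label{divform}
\nabla(q-p)=-\partial_tu+\dv(\nabla u-v\otimes v-pI).
\end{equation}
The right hand side is divergence free. So, for $\eta\in C_0^\infty(0,T)$, the
field $\int\eta\nabla(q-p)\,dt$ is harmonic, and it is a sum of derivatives of
functions from $L_2$ and $L_{\frac53}$. It therefore vanishes. Thus $q-p$
depends on $t$ only, and it drops out of (\ref{LEI}) because
$(v,\nabla\phi)=0$. The bound for $\partial_tu$ follows from (\ref{divform})
and the embedding $L_{\frac53}\subset H^{-1}$.
\end{proof}

\section{Stability and existence of global weak $L^{3,\infty}$-solutions}

\subsection{A priori estimate}

\begin{pro}\label{apriori}
If (a), (b) and (d) hold, then $|u|_{2,Q_T}\le cM^{\frac{13}4}T^{\frac14}$.
\end{pro}

\begin{proof}
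Fix $0<\delta<t\le T$. For $f\in L_2+L_5$, set
$$\Phi(s)=S(s)\PP f,\qquad \Lambda(f)=\int_\delta^t(v\cdot\nabla u,\Phi)\,ds.$$
For $f=u_0$ we have $\Phi=V$, so the right hand side of (\ref{GEI}) is the
limit of $2\Lambda(u_0)$ as $\delta\to0$.

Let $f\in L_5$. H\"older's inequality and (\ref{basic}) give
\begin{equation}\label{L5}
|\Lambda(f)|\le\|v\|_{L_{\frac{10}3}(Q_T)}\|\nabla u\|_{L_2(Q_T)}
\|\Phi\|_{L_5(Q_T)}\le cT^{\frac15}X^2\|f\|_{L_5}.
\end{equation}

Let $f\in L_2$. We write (\ref{eq}) as
$$v\cdot\nabla u=-\partial_tu+\Delta u-\dv(V\otimes v)-\nabla q.$$
By (\ref{basic}) and (\ref{qdt}), every term belongs to $L_1(0,T;H^{-2})$. We
may thus pair the equation with the divergence free field
$\Phi\in C^1([\delta,t];H^2)$ and integrate by parts. As
$\partial_s\Phi=\Delta\Phi$, this yields
$$\Lambda(f)=(u(\delta),\Phi(\delta))-(u(t),\Phi(t))
+\int_\delta^t(V\otimes v-2\nabla u,\nabla\Phi)\,ds.$$
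By the energy identity for the heat equation, neither $\|\Phi(s)\|_{L_2}$ nor
$\|\nabla\Phi\|_{L_2(Q_T)}$ exceeds $\|f\|_{L_2}$. Hence, by (\ref{basic}),
\begin{equation}\label{L2}
|\Lambda(f)|\le cMX\|f\|_{L_2}.
\end{equation}

Now $\Lambda(u_0)=\Lambda(g_-)+\Lambda(g_+)$. We estimate the first term by
(\ref{L5}) and the second by (\ref{L2}), and use (\ref{trunc}). The bounds do
not depend on $\delta$ or $t$, so (\ref{GEI}) implies
\begin{align*}
X^2&\le2|u|_{2,Q_T}^2+2MT^{\frac14}X\\
&\le c_0(TM^3N^2)^{\frac15}X^2+c_0M^{\frac52}N^{-\frac12}X+2MT^{\frac14}X
\end{align*}
for all $N>0$, with a universal constant $c_0$. Choose $N$ so that
$c_0(TM^3N^2)^{\frac15}=\frac12$. Then $N^{-\frac12}=c(TM^3)^{\frac14}$. Since
$X$ is finite by (a), we obtain $X\le cM^{\frac{13}4}T^{\frac14}$.
\end{proof}

\subsection{Passage to the limit}

The convergence of the solutions will be strong only locally in space, which is
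not enough to pass to the limit in (\ref{GEI}). That inequality is recovered
from the following lemma.

\begin{lemma}\label{locglob}
If (a), (b) and (c) hold and $\|u(\cdot,t)\|_{L_2}\to0$ as $t\to0$, then (d)
holds.
\end{lemma}

\begin{proof}
Take $q$ as in Lemma \ref{pressure} and put $\LL=\partial_t-\Delta$. By (c), in
the sense of distributions,
\begin{equation}\label{dv}
\LL|v|^2+2|\nabla v|^2\le-\dv\big((|v|^2+2q)v\big).
\end{equation}
We have $|v|^2-|u|^2=V\cdot(v+u)$, where $V$ is smooth in $Q_T$ and $\LL V=0$.
The Leibniz rule and (\ref{eq}) therefore give
\begin{align*}
\LL(|v|^2-|u|^2)+2(|\nabla v|^2-|\nabla u|^2)
&=V\cdot\LL(v+u)=-2V\cdot(v\cdot\nabla v+\nabla q)\\
&=-2V\otimes v:\nabla u-\dv(|V|^2v+2qV).
\end{align*}
Subtracting this from (\ref{dv}), we find
\begin{equation}\label{du}
\LL|u|^2+2|\nabla u|^2-2V\otimes v:\nabla u\le-\dv F,
\end{equation}
where $F=\big(u\cdot(v+V)\big)v+2qu$. The flux $F$ belongs to $L_1(Q_T)$,
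because $v,V\in L_{\frac{10}3}(Q_T)$, $q\in L_{\frac53}(Q_T)$ and
$u\in L_2(Q_T)\cap L_{\frac{10}3}(Q_T)\subset L_{\frac52}(Q_T)$.

Test (\ref{du}) with $\eta(t)\psi(x/R)$, where $0\le\eta\in C_0^\infty(0,T)$,
$0\le\psi\in C_0^\infty(\R)$ and $\psi(0)=1$, and let $R\to\infty$. The terms
with derivatives of $\psi$ are $O(1/R)$. Hence the function
$$e(t)=\|u(\cdot,t)\|_{L_2}^2
+2\int_{Q_t}\big(|\nabla u|^2-V\otimes v:\nabla u\big)\,dxds$$
satisfies $e'\le0$ in the sense of distributions. Since $e(t)\to0$ as $t\to0$,
we get $e\le0$ almost everywhere. By the weak continuity of $u$, $e$ is lower
semicontinuous, so $e\le0$ on all of $[0,T]$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The field $u_0$ is divergence free. By the uniform boundedness principle, one
number $M\ge1$ bounds the quasinorms of $u_0$ and of all $u_0^{(k)}$. Write
$v^{(k)}=V^{(k)}+u^{(k)}$ and take the pressures $q^{(k)}$ from Lemma
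\ref{pressure}. As noted in \cite{BH}, $V^{(k)}\to V$ at every point of
$Q_\infty$, since $\Gamma(x-\cdot,t)\in L^{\frac32,1}$.

Step I. Compactness. By Proposition \ref{apriori},
\begin{equation}\label{unif}
|u^{(k)}|_{2,Q_T}\le cM^{\frac{13}4}T^{\frac14}\qquad\mbox{for all }k
\mbox{ and }T.
\end{equation}
So the bounds (\ref{basic}) and (\ref{qdt}) are uniform in $k$. In particular,
on each $[0,T]$ the functions $u^{(k)}$ are bounded in $L_2$ and equicontinuous
in $H^{-2}$, and the Arzel\`a-Ascoli theorem applies to $(u^{(k)}(\cdot,t),w)$
for every $w\in L_2$. Also, for any ball $B$, $u^{(k)}$ is bounded in
$L_2(0,T;H^1(B))$ and $\partial_tu^{(k)}$ is bounded in
$L_{\frac53}(0,T;H^{-2}(B))$. By the Aubin-Lions lemma \cite{Sim}, such a
sequence is precompact in $L_2(B\times]0,T[)$. Along a diagonal subsequence we
thus have, for all $T$,
\begin{gather*}
u^{(k)}(\cdot,t)\rightharpoonup u(\cdot,t)\ \mbox{ in $L_2$ for every $t\ge0$},
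\qquad u^{(k)}\to u\ \mbox{ a.e. in }Q_\infty,\\
u^{(k)}\rightharpoonup u\ \mbox{ in }L_2(0,T;\Jo),\qquad
q^{(k)}\rightharpoonup q\ \mbox{ in }L_{\frac53}(Q_T),
\end{gather*}
and $u$ satisfies (a). Put $v=V+u$. The fields $v^{(k)}$ converge to $v$ almost
everywhere and are bounded in $L_{\frac{10}3}(Q_T)$. Therefore
\begin{equation}\label{strong}
v^{(k)}\to v\quad\mbox{in }L_3(B\times]0,T[)\quad\mbox{for all $B$ and $T$}.
\end{equation}

Step II. The limit is a solution. By (\ref{strong}) and the weak convergence of
$q^{(k)}$, we can pass to the limit in (\ref{eq}), with the nonlinear term
written as $\dv(v^{(k)}\otimes v^{(k)})$. This gives (b). For the same reasons
the right hand side of (\ref{LEI}) converges. On the left hand side, Fatou's
lemma applies to the first term for a.a. $t$. The second term is lower
semicontinuous, since $\nabla v^{(k)}$ is bounded in
$L_{2,{\rm loc}}(Q_\infty)$ by (\ref{heat}) and (\ref{unif}), and so converges
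weakly there to $\nabla v$. This gives (c). Finally, (\ref{unif}) shows that
$\|u(\cdot,t)\|_{L_2}\le cM^{\frac{13}4}t^{\frac14}$ for every $t>0$, and Lemma
\ref{locglob} gives (d). $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{exist}.}
Let $u_0^{(k)}=\PP g_+$ with $N=1/k$. These fields belong to $J$ and are bounded
in $L^{3,\infty}$. By (\ref{trunc}), $u_0-u_0^{(k)}=\PP g_-\to0$ in $L_5$, so
$u_0^{(k)}\ws u_0$. Leray's construction gives a global solution $v^{(k)}$ of
(\ref{NS}) that lies in the class described in (a), has pressure in
$L_{\frac53}(Q_T)$, satisfies (\ref{LEI}), and tends to $u_0^{(k)}$ in $L_2$ as
$t\to0$, see \cite{Leray34,CKN,LR}. The heat flow $S(t)u_0^{(k)}$ lies in the
same class and has the same limit. Lemma \ref{locglob} thus applies to
$v^{(k)}-S(t)u_0^{(k)}$ and shows that $v^{(k)}$ is a global weak
$L^{3,\infty}$-solution. Theorem \ref{main} completes the proof. $\Box$

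\end{document}
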